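\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Characteristic factors for three polynomials]{Characteristic factors for three polynomials: a short proof and a correction}
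\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Frantzikinakis's description of the smallest
characteristic factor, and of the limit, of multiple ergodic averages along
three polynomials and along families $\{l_1p,\ldots,l_kp\}$. All triples that
are not multiples of one polynomial are treated together, by one commutator
and one comparison of degrees. For triples such as $\{n,2n,3n^2\}$ the
original statement needs a correction. We give counterexamples and find the
smallest characteristic factor in these cases too, for every ergodic system.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
If integer polynomials $p_1,\ldots,p_k$ vanish at $0$, then every set of
integers of positive density contains patterns
$\{x,x+p_1(n),\ldots,x+p_k(n)\}$ with $n\neq0$. This theorem of Bergelson and
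Leibman \cite{BL}, like Furstenberg's proof of Szemer\'edi's theorem \cite{Fu},
leads to the averages
\begin{equation}\label{E:P}
\frac1{N-M}\sum_{n=M}^{N-1}T^{p_1(n)}f_1\cdots T^{p_k(n)}f_k. \tag{$P$}
\end{equation}
Throughout, $(X,\cX,\mu,T)$ is an invertible ergodic system, the $f_i$ are
bounded, and the polynomials are \emph{essentially distinct}: neither they nor
their differences are constant. A factor $\cC$ is \emph{characteristic} if
\eqref{E:P} tends to $0$ in $L^2(\mu)$, as $N-M\to\infty$, whenever
$\E(f_i|\cC)=0$ for some $i$. The starting point of the subject is the
following theorem on the Host--Kra factors $\cZ_s$.

\begin{theorem}[{\bf Host \& Kra \cite{HK1,HK2}, Leibman \cite{L3,L4}, Ziegler \cite{Z2}}]\label{T:HKL}
The averages \eqref{E:P} converge in $L^2(\mu)$, and $\cZ_s$ is characteristic
for some $s$. For $k\geq2$ linear polynomials one can take $s=k-1$. Each
$\cZ_s$ is an inverse limit of ergodic $s$-step nilsystems.
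\end{theorem}

This leaves the problem of finding the \emph{smallest} characteristic factor,
the one contained in all the others. For linearly independent polynomials
with zero constant term, the rational Kronecker factor is characteristic
\cite{FK1,FK2}; an approach to this case without nilsystems is given in
\cite{F3}. Frantzikinakis \cite{F} treated all families of three polynomials
and the families $\{l_1p,\ldots,l_kp\}$. Parts of his result have since been
recovered or extended through the study of diagonal orbits \cite{L5},
equidistribution for homogeneous progressions \cite{K1}, degree lowering
\cite{FKu}, and phase factors \cite{Liu}. We know of no second proof of the
whole result. For general families see the open problems in \cite{K2}.

\subsection{Results in ergodic theory}
We write $\cK$ for the Kronecker factor and $\cK_{rat}$ for the factor
generated by the functions invariant under some power of $T$. We begin with
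multiples of a single polynomial.

\begin{theoremA}
Let $p$ be a nonconstant integer polynomial, let $k\geq2$, and let
$l_1,\ldots,l_k$ be distinct nonzero integers. The smallest characteristic
factor for $\{l_1p,\ldots,l_kp\}$ is $\cZ_{k-1}$. In a totally ergodic system
the limit of \eqref{E:P} is the same for all $p$, and on the nilsystems that
make up $\cZ_{k-1}$ it is given by \eqref{E:formA}.
\end{theoremA}

To classify triples, remove the constant terms, put $p_0=0$, and regard
$p_0,\ldots,p_3$ as four distinct points of the vector space $\Q[n]$.

\begin{definition}
The \emph{rank} of $P=\{p_1,p_2,p_3\}$ is the dimension of its span. We call
$P$ \emph{parabolic} if the four points can be renumbered and translated so
that
\begin{equation}\label{E:par}
(p_0,p_1,p_2,p_3)=(0,\ l_1p,\ l_2p,\ up^2+vp),
\end{equation}
where $p\in\Z[n]$, $p(0)=0$, the integers $l_1,l_2$ are coprime, $u,v\in\Q$,
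and $u\neq0$. We then put $\kappa=l_1l_2(l_1-l_2)/2\in\Z$.
\end{definition}

Rank one is type $(e_1)$ of \cite{F}. The parabolic families are those of
types $(e_2)$ and $(e_3)$, namely $\{l_1p,l_2p,cp^2+l_3p\}$ and
$\{cp^2+l_ip\}_{i=1}^3$ with integers $l_i$ and $c\ne0$. To see this, rescale
$p$ to be primitive and use Gauss's lemma.

\begin{definition}
A set $Y$ is \emph{periodic}, with period $q$, if $Y,TY,\ldots,T^{q-1}Y$
partition $X$. For $|\phi|=\mathbf 1_Y$ put $\Delta\phi=T^q\phi\cdot\bar\phi$.
We call $\phi$ a \emph{phase} on $Y$ if some $\Delta^d\phi$ is constant on
$Y$; the least such $d\geq0$ is its \emph{degree}. If the degree is at most
$2$, then $\Delta^2\phi=e(q^2\theta)\mathbf 1_Y$ for a real $\theta$, whose
class in $\R/\Q$ we call the \emph{curvature} of $\phi$.

Let $\Sigma\subset\R/\Q$ be the image of
$\{\beta\colon e(\beta)\text{ is an eigenvalue of }T\}$. For $P$ as in
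\eqref{E:par}, let $\cA_P$ be the factor generated by the phases of degree at
most $2$ whose curvature $\theta$ satisfies
\begin{equation}\label{E:adm}
\beta:=-\kappa\theta/u\in\Sigma
\quad\text{and}\quad
\big(v+2up(n_0)\big)\beta\in\Sigma\ \text{ for some }n_0\in\Z.
\end{equation}
The \emph{$2$-step affine factor} $\cA_2$ is generated by all phases of degree
at most $2$ on $Y=X$.
\end{definition}

\begin{theoremB}
Let $P$ be a family of three essentially distinct integer polynomials.

\noindent$(i)$ If $P$ has rank $3$, then $\cK_{rat}$ is characteristic. In a
totally ergodic system it is trivial, and hence the smallest.

\noindent$(ii)$ The smallest characteristic factor is $\cZ_2$ if $P$ has rank
$1$, and $\cA_P$ if $P$ is parabolic.

\noindent$(iii)$ For every other $P$ the smallest characteristic factor is
$\cK$.

Suppose that the system is totally ergodic. In rank $1$ the limit of
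\eqref{E:P} is given by Theorem~A. Otherwise $\cA_2$ is characteristic, and
for phases $\phi_i$ of degree at most $2$, which span $L^2(\cA_2)$, the limit
is
\begin{equation}\label{E:formB}
\begin{cases}
\prod_{i=1}^3T^{p_i(n)}\phi_i&\text{if this product does not depend on }n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
\end{theoremB}

These are Theorems A and B of \cite{F}, with one change. For parabolic
families, \cite{F} names $\cA_2$ as the smallest characteristic factor of
every ergodic system. \emph{As stated, this is false.} Section~\ref{S:ex}
shows that $\cA_2$ need not be characteristic, and that even under total
ergodicity it need not be the smallest. The original statement does hold for
totally ergodic systems when $\kappa/u$ and $\kappa v/u$ are integers, as for
$\{n,2n,n^2\}$. In that case every curvature lies in $\Sigma$, so
$\cA_P=\cA_2$.

The proof that these factors are characteristic in ranks $2$ and $3$ has two
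steps. First, the four points $p_i$ are not collinear, so each of them lies in
a triangle and a segment that together cover all four. One commutator then
reduces the problem from nilmanifolds to tori (Lemma~\ref{L:comm}). Second, on
tori Weyl's theorem leaves only those characters that give a relation
$\sum_iQ_i(m+p_i(n))=\text{const}$, and a comparison of degrees finds these
relations (Proposition~\ref{P:rel}).

These two steps replace the following ingredients of \cite{F}: the case
analysis of Weyl complexity, the comparison with two-parameter linear
averages, the van der Corput argument, the polynomial Wiener--Wintner theorem
\cite{F2}, the identification of $\cA_2$ in a nilsystem, and the connectedness
of parabolic orbits. The independent case is proved along the way. Beyond
standard facts on nilmanifolds we use only Theorems~\ref{T:HKL}, \ref{T:L} and
\ref{T:Z}, all of which are also used in \cite{F}. Minimality, which is only
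indicated in \cite{F}, is proved in Section~\ref{SS:min}.

Several of the ideas come from earlier work. The reduction to tori goes back
to \cite{FK1}, and commutators in an explicit group appear in
\cite[Lemma~4.3]{F}. The closest work is Liu's \cite{Liu} on commuting
transformations. It takes commutators in the group of the orbit closure, as
Lemma~\ref{L:comm} does, and then reads degrees modulo $\Q$; we claim no
novelty for that device. Liu assumes the independent case, and his criterion
for a triple is pairwise linear independence. For one transformation affine
independence is enough, which brings in $\{n,2n,n^2\}$ and $\{n,2n,n^3\}$.
The role of polynomial relations is explained in \cite{BLL,K1}. The
substitution $n\to p(n)$ in the proof of Theorem~A is Leibman's argument from
\cite[Section~2.4]{F}.

\medskip
{\bf Notation:} We write $Tf=f\circ T$ and $e(t)=e^{2\pi it}$, and $f\perp\cC$
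means $\E(f|\cC)=0$. The symbols $\Av_n$ and $\Av_{m,n}$ denote limits of
averages over intervals and rectangles whose sides tend to infinity. We treat
$\R/\Q$ as a vector space over $\Q$.

\section{Background in ergodic theory and nilsystems}

\subsection{Ergodic theory conventions}\label{SS:erg}
With $p_0=0$, put
$$
\Lambda(f_0,\ldots,f_k)=\Av_n\int\prod_{i=0}^kT^{p_i(n)}f_i\,d\mu .
$$
This form determines the limit of \eqref{E:P}, and it is $L^2$-continuous in
each variable when the others are fixed bounded functions. If $\cC$ is
characteristic, that limit is $\cC$-measurable. Hence $\cC$ is characteristic
exactly when $\Lambda$ vanishes as soon as $f_i\perp\cC$ for some
$i\in\{0,\ldots,k\}$. So the characteristic factors do not change if we
permute $p_0,\ldots,p_k$, add one polynomial to all of them, change their
constant terms, or replace $n$ by $n+n_0$. When finding characteristic factors
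we assume that $p_i(0)=0$, and that parabolic families have the form
\eqref{E:par}.

By Theorem~\ref{T:HKL} there are factors $\cX_j$, each an ergodic nilsystem,
such that
\begin{equation}\label{E:approx}
\Lambda(f_0,\ldots,f_k)=\lim_{j\to\infty}
\Lambda\big(\E(f_0|\cX_j),\ldots,\E(f_k|\cX_j)\big).
\end{equation}

If $Y$ has period $q$, then $T^q$ is ergodic on $Y$. Powers of a phase on $Y$
are computed on $Y$ and extended by zero. A phase of degree at most $d$
satisfies
\begin{equation}\label{E:newton}
T^{qn}\phi=\prod_{j=0}^d(\Delta^j\phi)^{\binom nj}.
\end{equation}
Composition with $T$ preserves degree and curvature. If
$\Delta\phi=e(q\beta)\mathbf 1_Y$, then $\phi$ is a finite sum of
eigenfunctions of $T$ whose eigenvalues are $q$-th roots of $e(q\beta)$. Thus
$\phi$ is $\cK$-measurable and $\beta\in\Sigma$.

\subsection{Nilsystems and their tori}\label{SS:nil}
See \cite{HK3,L1} for the following facts. A nilsystem is a translation
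$Tx=ax$ of a compact quotient $X=G/\Gamma$ of a nilpotent Lie group by a
discrete subgroup, with Haar measure. Let $x_0$ be the point $\Gamma$, let
$G^\circ$ be the identity component of $G$, and let
$G=G_1\supset G_2\supset\cdots$ be the lower central series. An ergodic
nilsystem is uniquely ergodic. The connected component $X_0$ of $x_0$ is then
periodic, say with period $q$, and $(X_0,T^q)$ is an ergodic nilsystem with
group $G^\circ\Gamma$. In particular, totally ergodic nilsystems are
connected.

If $X$ is connected, then $[G^\circ,G^\circ]\backslash X$ is a torus. We call
its characters, lifted to $X$, the \emph{characters of $X$}. Each element of
$G$ is a product $h\gamma$ with $h\in G^\circ$, $\gamma\in\Gamma$, and sends
$g\Gamma$ to $h(\gamma g\gamma^{-1})\Gamma$. It therefore acts on the torus as
a unipotent affine map.

\subsection{Polynomial orbits on nilmanifolds}
A \emph{polynomial sequence} $g(m,n)$ in $G$ is a finite product of sequences
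$b^{r(m,n)}$, with $b\in G$ and $r$ an integer polynomial. The powers of a
unipotent affine map depend polynomially on the exponent. So for each character
$\chi$ of a connected $X$ there is a real polynomial $Q$ with
$\chi(g(m,n)x_0)=e(Q(m,n))$. Its image in $(\R/\Q)[m,n]$ is unique; we call it
the \emph{polynomial of $\chi$} along $g$. By Weyl's theorem,
$\Av_{m,n}e(Q(m,n))=0$ when this image is nonconstant.

\begin{theorem}[{\bf Leibman \cite{L2}}]\label{T:L}
Let $g$ be a polynomial sequence in $G$.

$(i)$ The sequence $g(m,n)x_0$ is equidistributed, along every F\o lner
sequence, with respect to a measure $\lambda$ whose support is its closure.
There is a closed connected subgroup $H\subset G$ such that $\lambda$ is
$H$-invariant and its support is a finite union of $H$-orbits.

$(ii)$ If $X$ is connected, then $\lambda$ is the Haar measure if and only if
every nontrivial character of $X$ has a nonconstant polynomial along $g$.
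\end{theorem}

In an ergodic nilsystem, unique ergodicity gives, for continuous $f_i$,
\begin{equation}\label{E:lambda}
\Lambda(f_0,\ldots,f_k)=\Av_{m,n}\prod_{i=0}^kf_i(a^{m+p_i(n)}x_0)
=\int f_0\otimes\cdots\otimes f_k\,d\lambda .
\end{equation}
Here $\lambda$ comes from Theorem~\ref{T:L} applied to $X^{k+1}$. For the
first equality, use rectangles that are much longer in $m$ than in $n$.

\subsection{Linear orbits}
Let $G$ be $s$-step nilpotent and $L\in\N$. The tuples $(g(0),\ldots,g(L))$
with
\begin{equation}\label{E:HP}
g(t)=g_0\,g_1^{\binom t1}\cdots g_s^{\binom ts},\qquad g_0\in G,\quad g_j\in G_j,
\end{equation}
form a closed subgroup $\widetilde G$ of $G^{L+1}$. The orbit
$\widetilde X=\widetilde G\cdot(x_0,\ldots,x_0)$ is a compact nilmanifold. In
an ergodic nilsystem one can arrange that $G^\circ$ and $a$ generate $G$, and
then $G_j$ is connected for $j\geq2$ \cite[Sections 4 and 5]{BHK}.

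\begin{theorem}[{\bf Ziegler \cite{Z1}; see \cite[Section 5]{BHK}}]\label{T:Z}
For an ergodic nilsystem presented in this way, the sequence
$(a^{m+in}x_0)_{0\le i\le L}$ is equidistributed in $\widetilde X$ with respect
to Haar measure.
\end{theorem}

\section{Relations for families of three polynomials}

Call $I\subset\{0,1,2,3\}$ \emph{independent} if the points $p_i$, $i\in I$,
are affinely independent. Every pair is independent.

\begin{proposition}\label{P:rel}
Let $P$ have rank at least $2$. Suppose that $Q_0,\ldots,Q_3\in(\R/\Q)[t]$ and
that $\sum_iQ_i(m+p_i(n))$ is constant.

\noindent$(i)$ If $Q_i$ is constant for all $i$ outside an independent set,
then every $Q_i$ is constant.

\noindent$(ii)$ If $P$ is not parabolic, then $\deg Q_i\leq1$ for all $i$.

\noindent$(iii)$ If $P$ has the form \eqref{E:par}, then $\deg Q_i\leq2$ for
all $i$, and $\deg Q_3\leq1$.
\end{proposition}

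\begin{proof}
Taking coordinates in a basis of $\R/\Q$, we may assume that $Q_i\in\Q[t]$
and that the largest degree is $d\geq1$. Write
$Q_i=w_it^d/d!+w_i't^{d-1}/(d-1)!+\cdots$, so that $w\neq0$. Differentiating
$d-1$ times in $m$ and using $p_i(0)=0$, we get
\begin{equation}\label{E:lin}
\sum w_i=0,\qquad\sum w_ip_i=0 .
\end{equation}
This proves $(i)$. It also shows that the rank is $2$, so the solutions of
\eqref{E:lin} form a line.

Suppose that $d\geq2$. Differentiating $d-2$ times and setting $m=0$ gives
\begin{equation}\label{E:quad}
\tfrac12\sum w_ip_i^2+\sum w_i'p_i=0 .
\end{equation}
Choose a basis $p,r$ of the span of $P$ with $\deg p<\deg r$, and write
$p_i=a_ip+b_ir$. The degrees of $r^2$ and $pr$ are distinct and exceed those
of $p^2,p,r$. Hence $\sum w_ib_i^2=\sum w_ia_ib_i=0$. Since also
$\sum w_ib_i=0$, the vector $(w_ib_i)$ solves \eqref{E:lin}, and so it is a
multiple of $w$. Thus $b_i$ is constant on the support of $w$.

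This support has at least three elements because the $p_i$ are distinct, and
at most three because the rank is $2$. Replacing $m$ by $m-p_j(n)$ translates
the points and preserves the hypothesis. After renumbering we may therefore
assume that $p_0=0$, $b_1=b_2=0$ and $w_3=0$. (In case $(iii)$ this holds
already.) The numbers $a_0,a_1,a_2$ are distinct, so $C=\sum w_ia_i^2\neq0$ by
\eqref{E:lin} and the Vandermonde determinant. Now \eqref{E:quad} says that
$$
\tfrac12Cp^2+w_3'p_3\in\Q\,p .
$$
Hence $w_3'\neq0$ and $p_3=up^2+vp$ with $u\neq0$. Rescaling $p$, we see that
$P$ is parabolic. Finally $\deg Q_3=d-1$, so $Q_3(p_3)$ has degree $2(d-1)$ in
$p$, while the other $Q_i(p_i)$ have degree at most $d$. This forces $d=2$.
\end{proof}

\section{Characteristic factors for $\{l_1p,\ldots,l_kp\}$ and for triples}

\subsection{Two preparatory lemmas}
In this subsection $X=G/\Gamma$ is an ergodic nilsystem, and $X_0,q$ are as in
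Section~\ref{SS:nil}. Characters of $X_0$ are extended by zero to $X$. For such
a character, let $Q_\chi\in(\R/\Q)[t]$ be the image of a real polynomial $Q$
with $\chi(a^tx_0)=e(Q(t))$ for $t\in q\Z$. Note that
$Q_{\chi\chi'}=Q_\chi+Q_{\chi'}$.

\begin{lemma}\label{L:char}
A nontrivial character $\chi$ of $X_0$ is a phase of degree
$d=\deg Q_\chi\geq1$. The leading coefficient of $Q_\chi$ lies in $\Sigma$ if
$d=1$, and is half the curvature of $\chi$ if $d=2$.
\end{lemma}

\begin{proof}
Since $T^q$ acts on the torus as a unipotent affine map, $\chi$ is a phase of
some degree $d\geq1$, and $\Delta^{d-1}\chi$ is a constant multiple of a
nontrivial character. It is an eigenfunction of $T^q$, with eigenvalue $e(c)$
say. None of its nonzero powers is constant on $X_0$, so $c$ is irrational by
ergodicity. By \eqref{E:newton}, the leading term of $Q_\chi$ is
$ct^d/(d!\,q^d)$.
\end{proof}

\begin{lemma}[cf.\ \cite{Liu}]\label{L:comm}
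If the triple $P$ has rank at least $2$, then $\Lambda$ is unchanged when any
$f_i$ is replaced by its projection to the $[G^\circ,G^\circ]$-invariant
functions.
\end{lemma}

\begin{proof}
Let $\lambda$ be the measure in \eqref{E:lambda}, and let
$H\subset(G^\circ)^4$ be its group. Fix an independent set $I$. Along the
sequence $(a^{qm+p_i(qn)}x_0)_{i\in I}$, a nontrivial character
$(\chi_i)_{i\in I}$ of $X_0^I$ has the polynomial
$\sum_{i\in I}Q_{\chi_i}(qm+p_i(qn))$. This is nonconstant by
Lemma~\ref{L:char} and Proposition~\ref{P:rel}$(i)$, so the sequence is dense
in $X_0^I$ by Theorem~\ref{T:L}$(ii)$. Thus finitely many orbits of the
projection of $H$ to $(G^\circ)^I$ cover $X_0^I$. That projection has full
dimension, and hence equals $(G^\circ)^I$.

Consider the index $0$; the other indices are treated in the same way. The
points are not collinear, so after renumbering we may assume that $\{0,1,2\}$
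is independent. So is $\{0,3\}$. For any $g,g'\in G^\circ$, the group $H$
therefore contains elements of the form
$$
(g,1,1,*)\qquad\text{and}\qquad(g',*,*,1),
$$
whose commutator is $([g,g'],1,1,1)$. Hence $\Lambda$ is unchanged when $f_0$
is translated by an element of $[G^\circ,G^\circ]$. The projection of $f_0$
lies in the closed convex hull of these translates.
\end{proof}

\subsection{The factors and the limits}
We now prove Theorems A and B, except for minimality.

\subsubsection{{\bf The families $\{l_1p,\ldots,l_kp\}$}}
\emph{Limit formula}: Here $p$ may have a constant term. Let $X$ be a
connected ergodic nilsystem, presented as in Theorem~\ref{T:Z}. In
\eqref{E:HP} we can move $g_0,g_1$ continuously into $\Gamma$ and the other
$g_j$ to the identity. So $\widetilde X$ is connected. By
Theorem~\ref{T:Z}, a nontrivial character of $\widetilde X$ has a nonconstant
polynomial $Q(m,n)$ along $(a^{m+in})_{0\le i\le L}$. Then $Q(m,p(n))$ is
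nonconstant as well, so $(a^{m+ip(n)}x_0)_{0\le i\le L}$ is equidistributed in
$\widetilde X$ by Theorem~\ref{T:L}$(ii)$. Put $l_0=0$ and choose integers
$c,L$ with $0\leq c+l_i\leq L$ for all $i$. By \eqref{E:lambda},
\begin{equation}\label{E:formA}
\Lambda(f_0,\ldots,f_k)=\int_{\widetilde X}\prod_{i=0}^kf_i(y_{c+l_i})\,dy .
\end{equation}
This does not depend on $p$. By \eqref{E:approx}, neither does the limit in
any totally ergodic system.

\emph{Characteristic factor}: The factor $\cZ_{k-1}$ of $\cX_j$ is contained
in that of $\cX$. So by \eqref{E:approx} we may assume that $X$ is an ergodic
nilsystem, with $q$ components. Write $p(qn+n_0)=p(n_0)+q\tilde p(n)$, and
apply \eqref{E:formA} to $T^q$ and $\tilde p$ on each component. This gives
$$
\Av_n\prod_{i=1}^kT^{l_ip(qn+n_0)}f_i
=\Av_n\prod_{i=1}^kT^{l_iqn}\big(T^{l_ip(n_0)}f_i\big).
$$
If some $f_i\perp\cZ_{k-1}$, the right side vanishes for every $n_0$, by the
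linear case of Theorem~\ref{T:HKL}.

\subsubsection{{\bf Triples of rank $2$ and $3$}}
\emph{Characteristic factor}: Let $\cF$ be the factor $\cK_{rat}$, $\cA_P$ or
$\cK$ named in Theorem~B. Fix one of the nilsystems in \eqref{E:approx}. The
functions $T^j\chi$, with $0\le j<q$ and $\chi$ a character of $X_0$, form an
orthogonal basis of its $[G^\circ,G^\circ]$-invariant functions. By
Lemma~\ref{L:comm}, it suffices to show that basis elements with
$\Lambda(\phi_0,\ldots,\phi_3)\neq0$ are all $\cF$-measurable.

For such elements, the average in \eqref{E:lambda} is nonzero over some
residue class $(m,n)\equiv(m_0,n_0)\pmod q$. Then $T^{m_0+p_i(n_0)}\phi_i$ is
supported on $X_0$, so it is a constant multiple of a character $\chi_i$. By
Weyl's theorem,
\begin{equation}\label{E:rel}
\sum_{i=0}^3Q_{\chi_i}\big(m+\tilde p_i(n)\big)=\text{const},
\qquad\text{where}\quad\tilde p_i(n)=p_i(n+n_0)-p_i(n_0).
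\end{equation}
The family $\{\tilde p_i\}$ has the same rank as $P$, and is parabolic exactly
when $P$ is. We apply Proposition~\ref{P:rel} and Lemma~\ref{L:char}.

In rank $3$ every $\chi_i$ is trivial, and so is $\cK_{rat}$-measurable. In
rank $2$, if $P$ is not parabolic, every $\chi_i$ has degree at most $1$, and
so is $\cK$-measurable.

If $P$ has the form \eqref{E:par}, so does $\{\tilde p_i\}$, with
$\tilde p(n)=p(n+n_0)-p(n_0)$ and $\tilde v=v+2up(n_0)$ in place of $p$ and
$v$. Here $Q_{\chi_i}(t)=\theta_it^2/2+\beta_it+\text{const}$, where
$\theta_i$ is the curvature of $\chi_i$ and $\theta_3=0$. The coefficients of
$m^2$ and $m\tilde p$ in \eqref{E:rel} give
$(\theta_0,\theta_1,\theta_2)=(l_1-l_2,\,l_2,\,-l_1)\,\theta$ for some
$\theta\in\R/\Q$. The coefficients of $\tilde p^2$ and $\tilde p$ give
$$
\kappa\theta+u\beta_3=0,\qquad l_1\beta_1+l_2\beta_2+\tilde v\beta_3=0 .
$$
The characters $\chi_3$ and $\chi_1^{l_1}\chi_2^{l_2}$ have degree at most
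$1$, so $\beta_3$ and $l_1\beta_1+l_2\beta_2$ lie in $\Sigma$. Thus $\theta$
satisfies \eqref{E:adm}, and so do its integer multiples $\theta_i$. Every
$\chi_i$ is therefore $\cA_P$-measurable.

\emph{Limit formula}: Let the system be totally ergodic. Its only periodic set
is $X$, so $\cA_2$ contains $\cF$ and is characteristic. Let $\phi_i$ be
phases of degree at most $2$. Replacing them by translates, assume that
$p_i(0)=0$. By \eqref{E:newton},
$\prod_iT^{p_i(n)}\phi_i=g_n\prod_i\phi_i$, where
$$
g_n=\prod_{i=1}^3(\Delta\phi_i)^{p_i(n)}(\Delta^2\phi_i)^{\binom{p_i(n)}2}.
$$
Each $g_n$ is an eigenfunction, and it has the form $\Delta h_n$ for a phase
$h_n$. For almost every $x$ we have $g_n(x)=e(R_x(n))$, where $R_x$ is a real
polynomial with $R_x(0)=0$. By Weyl's theorem the limit is $0$, unless
$R_x\in\Q[n]$ on a set of positive measure. In that case each $g_n$ equals a
root of unity on a set of positive measure. By recurrence its eigenvalue is a
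root of unity, so $g_n$ is constant by total ergodicity. This constant is a
root of unity and is the eigenvalue of $h_n$, so $g_n=1$. This proves
\eqref{E:formB}.

In rank $3$ the limit is thus $\prod_i\int f_i\,d\mu$. In case $(iii)$, realize
$\cK$ as a rotation of a compact connected abelian group $Z$, and let
$(a_i,b_i)$ be the coordinates of $p_i$ in a basis of $\Z p_1+\Z p_2+\Z p_3$.
Applying \eqref{E:formB} to characters of $Z$ shows that the limit is
$$
\int_Z\int_Z\prod_{i=1}^3\E(f_i|\cK)(z+a_iz_1+b_iz_2)\,dz_1\,dz_2 .
$$

\subsection{Minimality}\label{SS:min}
Let $\cC$ be any characteristic factor. All cases use the following
observation.

\begin{lemma}\label{L:dich}
Let $Y\in\cC$ be periodic and $|f|=\mathbf 1_Y$. If $\Delta f$ is
$\cC$-measurable, then either $f$ is $\cC$-measurable or $f\perp\cC$.
\end{lemma}

\begin{proof}
The function $g=\E(f|\cC)$ vanishes off $Y$ and satisfies
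$T^qg=\Delta f\cdot g$. So $g\bar f$ is $T^q$-invariant, and $g$ is a constant
multiple of $f$.
\end{proof}

\subsubsection{{\bf Triples of rank $2$}}
Choose integers $w_1,w_2,w_3$ with greatest common divisor $1$ and
$\sum w_ip_i=0$. For an eigenfunction $\psi$ of modulus one, put
$f_i=\psi^{w_i}$ and $f_0=\overline{f_1f_2f_3}$. Then
$\Lambda(f_0,\ldots,f_3)=1$. By Lemma~\ref{L:dich} each $\psi^{w_i}$ is
$\cC$-measurable, and hence so is $\psi$. Thus $\cK\subset\cC$, which settles
case $(iii)$.

Now let $P$ have the form \eqref{E:par}. Let $\phi$ be a phase on $Y$ with
$\Delta^2\phi=e(q^2\theta)\mathbf 1_Y$, where $\theta$ satisfies
\eqref{E:adm}. Shifting $n$, we may assume that $n_0=0$. There are then
eigenfunctions $\psi,\psi'$ of modulus one, with eigenvalues
$e(\beta),e(\beta')$, such that
\begin{equation}\label{E:rat}
\kappa\theta+u\beta\in\Q,\qquad\beta'+v\beta\in\Q .
\end{equation}
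The numbers $e(q^2\theta),e(q\beta),e(q\beta')$ generate a group $E$ of
eigenvalues of $T^q$ on $Y$. We may assume that $E$ is torsion free. Indeed,
if its torsion subgroup has order $j$, then $Y$ splits into $j$ sets of period
$qj$. It is enough to treat the restrictions of $\phi$ to these sets, and for
them $E$ is replaced by a subgroup of the torsion free group
$\{z^j\colon z\in E\}$.

Choose integers with $a_1l_1+a_2l_2=1$, and put
$$
f_1=\phi^{l_2}(\psi')^{a_1},\quad f_2=\phi^{-l_1}(\psi')^{a_2},\quad
f_3=\psi\mathbf 1_Y,\quad f_0=\overline{f_1f_2f_3}.
$$
The product $\prod_{i=0}^3T^{p_i(n)}f_i$ vanishes unless $q$ divides $p(n)$
and $p_3(n)$. When it does, \eqref{E:newton} shows that the product is
$\mathbf 1_Y$ times
$$
e\big(\kappa\theta p(n)^2+\beta'p(n)+\beta p_3(n)\big).
$$
This number lies in $E$ and is a root of unity by \eqref{E:rat}, so it equals
$1$. Hence $\Lambda(f_0,\ldots,f_3)\geq\mu(Y)/q>0$. Since $\cK\subset\cC$,
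Lemma~\ref{L:dich} shows that $f_1$ and $f_2$ are $\cC$-measurable. So are
$\phi^{l_1}$ and $\phi^{l_2}$, and therefore $\phi$. Thus $\cA_P\subset\cC$.

\subsubsection{{\bf The families $\{l_1p,\ldots,l_kp\}$}}
We show by induction on $s\leq k-1$ that $\cC$ contains every factor
$X'=G/\Gamma$ that is an $s$-step nilsystem. This gives $\cZ_{k-1}\subset\cC$.
The case $s=0$ is trivial.

We may assume that $G$ is a closed subgroup of a connected, simply connected
$s$-step nilpotent group $G^*$ with a lattice $\Gamma^*$, and that
$\Gamma=G\cap\Gamma^*$ (see \cite[1.11]{L1} or \cite[Chapter 10]{HK3}). We use
three standard properties of Mal'cev coordinates $\tau\colon G^*\to\R^D$
adapted to the lower central series \cite[Section 2 and Lemma 6.7]{GT}:
\begin{itemize}
\item $\Gamma^*=\tau^{-1}(\Z^D)$;
\item $\tau(zg)=\tau(z)+\tau(g)$ for $z\in G^*_s$ and $g\in G^*$;
\item $\tau(g(t))$ is a polynomial of degree at most $s$ for every sequence
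\eqref{E:HP} in $G^*$.
\end{itemize}

The compact abelian group $U=G_s/(G_s\cap\Gamma)$ acts freely on $X'$ and
commutes with $T$. By induction, $U$-invariant functions are $\cC$-measurable.
For each $\eta\in\widehat U$ choose a measurable $\phi_\eta$ of modulus one
with $\phi_\eta(zx)=\eta(z)\phi_\eta(x)$ for $z\in U$. The $\eta$ for which
$\phi_\eta$ is $\cC$-measurable form a subgroup $\Xi$, and
$\phi_\eta\perp\cC$ for $\eta\notin\Xi$ by Lemma~\ref{L:dich}. Every
$f\in L^2(X')$ has an expansion $\sum h_\eta\phi_\eta$ with $U$-invariant
$h_\eta$. So we must show that $\Xi=\widehat U$, that is, that any $z\in G_s$
annihilated by $\Xi$ lies in $\Gamma$.

For such a $z$, the expansion gives $f(z\,\cdot)-f\perp\cC$ for every $f$.
Hence the measure $\lambda$ in \eqref{E:lambda} is invariant under $z$ acting
in any single coordinate $i\in\{0,\ldots,k\}$. Its support contains
$(x_0,\ldots,x_0)$, and so it contains $(x_0,\ldots,zx_0,\ldots,x_0)$. Translate
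$l_0,\ldots,l_k$ so that they lie in $[0,L]$. The support is then contained in
the projection, to these coordinates, of the compact set $\widetilde X$ formed
from $G^*/\Gamma^*$. So there is a sequence \eqref{E:HP} in $G^*$ with
$g(l_i)\in z\Gamma^*$ and $g(l_j)\in\Gamma^*$ for $j\neq i$.

Choose integers $w_0,\ldots,w_k$ with greatest common divisor $1$ such that
$\sum_jw_jR(l_j)=0$ for every polynomial $R$ of degree at most $k-1$. Then
$$
0=\sum_{j=0}^kw_j\,\tau(g(l_j))\in w_i\tau(z)+\Z^D .
$$
This holds for every $i$, so $\tau(z)\in\Z^D$ and $z\in\Gamma$. The proofs of
Theorems A and B are complete. \qed

\section{Counterexamples for the parabolic families}\label{S:ex}

Let $\alpha$ be irrational and let $S(x,y)=(x+\alpha,y+x)$ on $\T^2$. This
system is totally ergodic, its eigenfunctions are the constant multiples of
the functions $e(jx)$, and
$S^n(x,y)=\big(x+n\alpha,\ y+nx+\binom n2\alpha\big)$. If $|\phi|=1$ and
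$S\phi\cdot\bar\phi$ is a multiple of $e(lx)$, then $\phi\cdot e(-ly)$ is an
eigenfunction. So $\phi$ is a multiple of some $e(jx+ly)$.

\begin{example}[$\cA_2$ need not be the smallest]
Take $S$ and $P=\{n,2n,3n^2\}$. Here $\kappa=-1$, $u=3$, $v=0$, and $\Sigma$
is generated by $\alpha$. The phase $e(jx+ly)$ has curvature $l\alpha$, which
satisfies \eqref{E:adm} exactly when $3\mid l$. So the proper factor generated
by $e(x)$ and $e(3y)$ is characteristic, whereas $\cA_2$ is the whole system.
\end{example}

\begin{example}[$\cA_2$ need not be characteristic]
We use the fact that $T^2$ can have more generalized eigenfunctions than $T$;
see \cite{F2,Liu}. Define an ergodic map on $\{0,1\}\times\T^2$ by
$T(0,z)=(1,z)$ and $T(1,z)=(0,Sz)$, and take $P=\{2n,4n,n^2\}$. Let
$f_1,f_2,f_3$ equal $e(-2y),e(y),e(-2x)$ on sheet $0$ and vanish on sheet $1$.
The product $T^{2n}f_1\cdot T^{4n}f_2\cdot T^{n^2}f_3$ is $0$ for odd $n$. For
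$n=2j$ it is $f_1f_2f_3$, because
$$
-2\binom{2j}2+\binom{4j}2-4j^2=0 .
$$
So the averages converge to $\frac12f_1f_2f_3\neq0$.

However, $f_2\perp\cA_2$. Indeed, suppose that $|\phi|=1$ and that
$\chi=T\phi\cdot\bar\phi$ is an eigenfunction of $T$. Then $\chi$ is a
multiple of the same $e(lx)$ on both sheets, so
$T^2\phi\cdot\bar\phi=\chi\cdot T\chi$ is a multiple of $e(2lx)$ on sheet $0$.
On that sheet $\phi$ is therefore a multiple of some $e(jx+2ly)$, which is
orthogonal to $e(y)$.
\end{example}

\end{document}
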